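\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Classical solvability in exterior domains]{Classical solvability of the exterior Dirichlet problem for Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of solutions of $f(\lambda(D^2u))=1$ outside a bounded set in $\R^n$, $n\ge3$, which have given boundary values and approach $\frac12x^TAx+b\cdot x+c$ at infinity. Suppose that $\{f\ge1\}$ is convex. Under a necessary subsolution condition, which always holds outside a strictly convex body, we prove for every admissible $A$ that a solution smooth up to the boundary exists exactly when $c$ exceeds a threshold. It has the optimal decay $|x|^{2-n}$. Convexity cannot be dropped: in each dimension we give an equation and a strictly convex body for which the solution with zero boundary values has interior singularities for all large $c$.
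\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\ge3$, be a bounded open set with smooth boundary. This paper concerns the exterior Dirichlet problem
\begin{equation}\label{pro}
\begin{cases}
f(\lambda(D^2u))=1&\text{in }\R^n\setminus\overline D,\\
u=\varphi&\text{on }\partial D,\\
u-Q\to c&\text{as }|x|\to\infty,
\end{cases}
\qquad Q(x):=\tfrac12x^TAx+b\cdot x.
\end{equation}
Here $\lambda(M)$ is the vector of eigenvalues of $M$, and $f$ is a smooth symmetric function on an open convex symmetric cone $\Gamma$ with $\Gamma_n\subset\Gamma\subset\Gamma_1$, where $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We always assume
\begin{equation}\label{ell}
\frac{\partial f}{\partial\lambda_i}>0\ \text{ in }\Gamma\ (1\le i\le n),\qquad
\limsup_{\lambda\to\lambda_0}f(\lambda)<1\ \text{ for all }\lambda_0\in\partial\Gamma.
\end{equation}
The symmetric matrix $A$ is \emph{admissible}, meaning that $\lambda(A)\in\Gamma$ and $f(\lambda(A))=1$. The model operators are the elementary symmetric functions $\sigma_k$, the quotients $\sigma_k/\sigma_l$ and the special Lagrangian operator.

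In bounded domains, the classical theory for concave $f$ is due to Caffarelli, Nirenberg and Spruck \cite{CNS} and Trudinger \cite{Tr}. Guan \cite{Gu} replaced the geometric conditions on the boundary by the existence of a smooth subsolution. For nonconcave Hessian equations, singular solutions were found by Nadirashvili and Vl\u adu\c t \cite{NV} and by Mooney and Savin \cite{MS}, among others.

In exterior domains, Caffarelli and Li \cite{CL} solved \eqref{pro} for the Monge--Amp\`ere equation and large $c$. For that equation Li and Lu \cite{LL} proved that viscosity solutions exist exactly for $c$ in a closed half-line. Viscosity solutions for large $c$ were obtained for the three model operators in \cite{BLL,LiLi,Li}. For general $f$, Li and Bao \cite{LB} treated scalar matrices $A=a^*I$. Jiang, Li and Li \cite[Theorem 1.1]{JLL} treated strictly convex $D$ and positive definite $A$ whose eigenvalue vector $a$ satisfies
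\[
\alpha:=\frac{\nabla f(a)\cdot a}{2\max_ia_i\,\max_if_{\lambda_i}(a)}>1.
\]
For large $c$ they obtained a viscosity solution with remainder $O(|x|^{2-2\alpha'})$ for $1<\alpha'<\alpha$; note that $\alpha\le n/2$. See also Li and Wang \cite{LW}. Solutions smooth up to the boundary have recently been constructed for particular operators, again for large $c$. This was done by Li and Xiao \cite{LX} for $\sigma_k$, by Liao and Bao \cite{LiB} for $\sigma_k/\sigma_l$, and by Lei and Li \cite{LeL1,LeL2} for mixed quotients and for the special Lagrangian equation with critical or supercritical phase.

Our aim is to decide whether the viscosity solution in the theorem of Jiang, Li and Li is classical, and for which $c$. We show that the answer is positive, in an exact range of $c$, for every $f$ such that
\begin{equation}\label{cvx}
\{\lambda\in\Gamma:f(\lambda)\ge1\}\ \text{ is convex},
\end{equation}
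and that it is negative in general. Let $K$ be the set of symmetric matrices $M$ with $\lambda(M)\in\Gamma$ and $f(\lambda(M))\ge1$.

\begin{Def}
A continuous function $v$ is a (viscosity) \emph{subsolution} if $D^2\psi(x)\in K$ whenever $\psi\in C^2$ and $v-\psi$ has a local maximum at $x$. It is a \emph{supersolution} if $D^2\psi(x)\notin\operatorname{int}K$ whenever $v-\psi$ has a local minimum at $x$. It is a \emph{solution} if it is both. In particular, a $C^2$ solution has $\lambda(D^2u)\in\Gamma$.
\end{Def}

\begin{Def}
The pair $(D,\varphi)$ satisfies \emph{condition} (S) if there are an open ball $B\supset\overline D$, a number $\e>0$ and a Lipschitz function $\underline u$ on $\overline B\setminus D$ such that $\underline u=\varphi$ on $\partial D$ and $\underline u-\e|x|^2$ is a subsolution in $B\setminus\overline D$.
\end{Def}

Condition (S) does not involve $A$, $b$ or $c$. It holds for every $\varphi\in C^2$ when $D$ is strictly convex, that is, has positive principal curvatures. It also holds for many nonconvex domains (Lemma \ref{star}). It is necessary for \eqref{pro} to have a solution in $C^2(\R^n\setminus D)$ (Subsection \ref{s41}).

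\begin{Thm}\label{main}
Assume \eqref{ell} and \eqref{cvx}. Let $\varphi\in C^\infty(\partial D)$ and suppose that {\rm(S)} holds. For every admissible $A$ and every $b\in\R^n$ there is $c_*\in[-\infty,\infty)$ with the following properties.

{\rm(i)} Problem \eqref{pro} has a solution $u\in C^2(\R^n\setminus D)$ if and only if $c>c_*$. In that case $u$ is the only viscosity solution, $u\in C^\infty(\R^n\setminus D)$, and
\begin{equation}\label{decay}
D^k(u-Q-c)=O(|x|^{2-n-k})\quad\text{as }|x|\to\infty,\qquad k=0,1,2,\dots
\end{equation}

{\rm(ii)} If $c_*$ is finite, there is a unique viscosity solution for $c=c_*$. For $c<c_*$ there is no viscosity solution that is Lipschitz near $\partial D$.

{\rm(iii)} Suppose also that $\partial D$ has positive mean curvature and that, for some $T>0$,
\begin{equation}\label{type}
\diag(-T,\dots,-T,t)\notin K\quad\text{for all }t\in\R.
\end{equation}
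Then $c_*$ is finite, and there is no viscosity solution at all for $c<c_*$.
\end{Thm}

\begin{Thm}\label{counter}
For every $n\ge3$ there are a smooth symmetric $f$ satisfying \eqref{ell} on $\Gamma=\Gamma_1$, an admissible matrix $A=a^*I$ with $a^*>0$, and a smooth bounded strictly convex $D$ with the following property. For $\varphi=0$, $b=0$ and every sufficiently large $c$, the viscosity solution of \eqref{pro} does not belong to $C^2(\R^n\setminus\overline D)$. Moreover, $\nabla f$ can be taken arbitrarily close, uniformly, to the gradient of a concave function satisfying \eqref{ell}.
\end{Thm}

\begin{Rk}
The data in Theorem \ref{counter} satisfy all the hypotheses of \cite[Theorem 1.1]{JLL}. Without \eqref{cvx}, our argument still gives a unique viscosity solution satisfying \eqref{decay} for every admissible $A$ and all large $c$, provided (S) holds (Propositions \ref{glob} and \ref{visc}). This contains the existence, uniqueness and decay assertions of that theorem. The exponent $2-n$ is optimal (Subsection \ref{s41}).
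\end{Rk}

\begin{Rk}
Condition \eqref{type} holds whenever $(0,\dots,0,1)\notin\Gamma$. If instead $(0,\dots,0,1)\in\Gamma$ and $f$ is concave and bounded below, then $c_*=-\infty$ (Lemma \ref{star}). So for concave $f$ bounded below and strictly convex $D$, both classical and viscosity solvability are determined for every $c$. In the cases covered neither by (iii) nor by Lemma \ref{star}(b), we do not know whether non-Lipschitz solutions can exist below $c_*$.
\end{Rk}

The difficulty in Theorem \ref{main} is that no smooth subsolution is available when $c$ is near $c_*$. We therefore derive the boundary $C^2$ estimate from a strict viscosity subsolution, which enters only through the smooth functions lying above it. Theorem \ref{counter} rests on a topological obstruction. The solution lies above the maximum of two subsolutions that cross along a curved hypersurface, and Morse theory shows that a $C^2$ solution cannot do so. This is in the spirit of the $q$-convex functions with corners of Diederich and Forn\ae ss \cite{DF}.

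Section \ref{s2} constructs subsolutions and Section \ref{s3} proves the a priori estimates. Section \ref{s4} contains the proof of Theorem \ref{main} and examples. Theorem \ref{counter} is proved in Section \ref{s5}. Eigenvalues are always ordered as $\lambda_1\le\dots\le\lambda_n$.

\section{Strict subsolutions}\label{s2}

We first normalize the operator, following the point of view of Krylov \cite{Kr} and Harvey and Lawson \cite{HL}. By \eqref{ell}, $K$ is closed and is preserved by adding nonnegative matrices. Also $A\in K\subset\{\tr M>0\}$. Hence
\[
G(M):=\max\{t:M-tI\in K\}
\]
is finite for every symmetric $M$, and it is the unique $t$ for which $M-tI$ is admissible. The function $f(\lambda(M))$ is smooth, and its derivative has eigenvalues $f_{\lambda_i}$. By the implicit function theorem $G$ is smooth. It is orthogonally invariant, and
\[
DG>0,\quad\tr DG=1,\quad G(M+tI)=G(M)+t,\quad nG(M)<\tr M.
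\]
Our equation is $G(D^2u)=0$, in the classical and in the viscosity sense. Under \eqref{cvx} the set $K$ is convex \cite{Da}, so $G$ is concave.

We use the following standard facts \cite[Sections 3, 4 and 5.C]{CIL}. On a bounded open set, a subsolution which is below a supersolution on the boundary is below it everywhere. This applies to $G$ because adding $\e|x|^2$ makes a subsolution strict. If a subsolution and a supersolution have the same continuous boundary values, then there is a solution with these values. Maxima of subsolutions are subsolutions.

Under \eqref{cvx}, convex combinations of subsolutions are also subsolutions. Indeed, $K$ is the intersection of its supporting half-spaces. So $v$ is a subsolution exactly when, for each $M\in\partial K$, the function $v-\frac12x^TMx$ is subharmonic for the constant coefficient operator $\tr(DG(M)D^2)$.

Let $L_0=\tr(DG(A)D^2)$ and $\rho(x)=(x^TDG(A)^{-1}x)^{1/2}$. Barriers depending on $\rho$ are used in \cite{LeL2,LiB}, where the idea is credited to Bao and Jiang. We need a scale invariant version. The function $\zeta(r)=2r^{2-n}-r^{3/2-n}$ is strictly decreasing on $[1,\infty)$, with $\zeta(1)=1$ and $0<\zeta\le2r^{2-n}$.

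\begin{Lem}\label{far}
There is $\tau>0$ such that, for every $R>0$, the function $\zeta_R=\tau R^2\zeta(\rho/R)$ satisfies
\[
G(A-D^2\zeta_R)>0>G(A+D^2\zeta_R)\quad\text{in }\{\rho\ge R\}.
\]
\end{Lem}

\begin{proof}
By scaling take $R=1$. A linear change of variables turns $L_0$ into $\Delta$ and $\rho$ into the radius. Thus $L_0\zeta(\rho)=-\frac{2n-3}4\rho^{-n-1/2}$, while $|D^2\zeta(\rho)|\le C\rho^{-n}$. Taylor's formula gives
\[
G(A\mp D^2\zeta_1)=\pm\tfrac{2n-3}4\tau\rho^{-n-1/2}+O(\tau^2\rho^{-2n}),
\]
and a small $\tau$ works.
\end{proof}

Let $\mathcal S$ be the set of subsolutions $v\in C^0(\R^n\setminus D)$ with $v=\varphi$ on $\partial D$. Put
\begin{equation}\label{cstar}
\begin{gathered}
\ell(v)=\limsup_{|x|\to\infty}(v-Q),\\
c_*=\inf\{\ell(v):v\in\mathcal S\text{ is Lipschitz near }\partial D\}.
\end{gathered}
\end{equation}
The following gluing, with a convex function as a bridge, is like the one in \cite{LeL2}.

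\begin{Pro}\label{glob}
Assume \eqref{ell} and {\rm(S)}. There is a locally Lipschitz $v_1\in\mathcal S$ with $\ell(v_1)$ finite such that, for each large $R$, $G(D^2v_1)\ge\e_R>0$ in $B_R\setminus\overline D$ in the viscosity sense. In particular $c_*<\infty$.
\end{Pro}

\begin{proof}
After a translation, $B=B_r$ and $\overline D\subset B_{r_1}$ with $r_1<r_2<r$. Let
\[
w_1=Q+N\Big(\sqrt{1+|x|^2}-\sqrt{1+r_2^2}\Big),\qquad w_2=Q+\tau R^2\zeta(2)-\zeta_R.
\]
Then $D^2w_1>A$. Fix $N$ so large that $w_1<\underline u$ on $\overline B_{r_1}\setminus D$ and $w_1>\underline u$ on $\partial B$. Since $w_1-Q$ grows linearly, for large $R$ we have $\overline B\subset\{\rho<R\}$, $w_2<w_1$ on $\{\rho=R\}$ and $w_2>w_1$ on $\{\rho=3R\}$. Define
\[
v_1=\begin{cases}
\max(\underline u,w_1)&\text{in }B\setminus D,\\
w_1&\text{in }\{\rho<R\}\setminus B,\\
\max(w_1,w_2)&\text{in }\{R\le\rho\le3R\},\\
w_2&\text{in }\{\rho>3R\}.
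\end{cases}
\]
Every piece is a strict subsolution, and $\ell(v_1)=\tau R^2\zeta(2)$.
\end{proof}

We record an elementary inequality. If $M$ has upper left $(n-1)\times(n-1)$ block $M'$ and last column $(p,M_{nn})$, then for every $\delta>0$
\begin{equation}\label{block}
(M'-\delta I)\oplus\Big(M_{nn}-\frac{|p|^2}\delta\Big)\le M\le(M'+\delta I)\oplus\Big(M_{nn}+\frac{|p|^2}\delta\Big).
\end{equation}
Let $\mathcal C$ be the interior of the convex cone $\{M:K+tM\subset K\text{ for all }t\ge0\}$. It contains the positive definite matrices. If $f$ is concave and bounded below, it contains every $M$ with $\lambda(M)\in\Gamma$, since a concave function on a half-line that is bounded below is nondecreasing. Part (a) below adapts a construction in \cite{LX}.

\begin{Lem}\label{star}
Let $\varphi\in C^2(\partial D)$.

{\rm(a)} Suppose that $D$ is strictly star-shaped and that, at each point of $\partial D$, the principal curvatures $\kappa$ satisfy $\diag(\kappa,t)\in\mathcal C$ for some $t$. Then {\rm(S)} holds. This covers all strictly convex $D$.

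{\rm(b)} If $\diag(0,\dots,0,1)\in\mathcal C$, then {\rm(S)} holds for every $D$, and $c_*=-\infty$.
\end{Lem}

\begin{proof}
Extend $\varphi$ to a $C^2$ function on $\R^n$.

(a) Let $\mu$ be the function, homogeneous of degree one about the star center, that equals $1$ on $\partial D$. Then
\[
D^2\mu^N=N\mu^{N-2}\big[\mu D^2\mu+(N-1)D\mu\otimes D\mu\big].
\]
The bracket is homogeneous of degree zero, and on $\partial D$ its tangential block has eigenvalues $|D\mu|\kappa$. By \eqref{block} and compactness, for a large fixed $N$ it takes values in a compact subset of $\mathcal C$. For large $\Lambda$, the Hessian of $\underline u=\varphi+\Lambda(\mu^N-1)$ therefore lies in $A+I+\mathcal C$ on $\overline B\setminus D$.

(b) Let $d$ be the distance to $D$. For large $N$ we have $NDd\otimes Dd-D^2d\in\mathcal C$ on a collar $\{0\le d\le\delta\}$. Hence $w=\varphi+\Lambda(e^{-Nd}-1)$ has $G(D^2w)\ge1$ there for all large $\Lambda$. Let $P$ be $Q+|x|^2-C$ or $Q-C$, where $C$ is so large that $P<\varphi$ on $\partial D$. Choose $\Lambda$ with $w<P$ on $\{d=\delta\}$, and extend $\max(w,P)$ by $P$ outside the collar. The first choice of $P$ gives (S), and the second gives $c_*\le-C$.
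\end{proof}

\section{A priori estimates from a viscosity subsolution}\label{s3}

In this section \eqref{cvx} is assumed. For a symmetric $(n-1)\times(n-1)$ matrix $N$ put
\[
G_\infty(N)=\lim_{t\to\infty}G(N\oplus t).
\]
This function is nondecreasing, concave and orthogonally invariant, and $G_\infty(N+tI)=G_\infty(N)+t$. So it is either identically $+\infty$, or finite and Lipschitz. The second case is exactly \eqref{type}. In that case, averaging over rotations gives
\begin{equation}\label{trace}
G_\infty(N)\le G_\infty(0)+\frac{\tr N}{n-1}.
\end{equation}
By \eqref{block},
\begin{equation}\label{restr}
G(M)<G(M+e_n\otimes e_n)\le G_\infty(M').
\end{equation}

Let $\Omega$ be a smooth bounded open set, $\Sigma$ a component of $\partial\Omega$, and $d$ the distance to $\Sigma$. Let $U=\{x\in\Omega:d<\delta_0\}$ be a thin collar, and let $\nu=Dd$. Extend $\varphi\in C^\infty(\Sigma)$ to be constant along normals. For $x\in\Sigma$ and $s\in\R$ set
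\[
\Pi(x)=D^2d|_{T_x\Sigma},\qquad N(x,s)=D^2\varphi|_{T_x\Sigma}+s\Pi(x).
\]
If $\Psi\in C^2(\overline U)$ equals $\varphi$ on $\Sigma$, then $D^2\Psi|_{T_x\Sigma}=N(x,\Psi_\nu(x))$.

Fix $v\in C^0(\overline U)$ with $v=\varphi$ on $\Sigma$ and $G(D^2v)\ge\e>0$ in $U$ in the viscosity sense. We assume one of the following:
\begin{itemize}
\item[(A)] $v\ge\varphi-\Lambda d$ in $U$ for some $\Lambda$;
\item[(B)] condition \eqref{type} holds and $\Delta d>0$ on $\Sigma$.
\end{itemize}
The first lemma provides a substitute for the normal derivative of $v$.

\begin{Lem}\label{slope}
There is $C_0$ with the following property. Let $\Psi\in C^2(\overline U)$ satisfy $\Psi\ge v$ in $U$ and $\Psi=\varphi$ on $\Sigma$. Then for each $x_0\in\Sigma$ there is $s$ with
\[
-C_0\le s\le\Psi_\nu(x_0),\qquad G_\infty(N(x_0,s))\ge\e.
\]
\end{Lem}

\begin{proof}
For $\sigma,\tau\in(0,1)$ and $\mu>0$ let
\[
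\Phi=\Psi+\sigma|x-x_0|^2-\tau(1-e^{-\mu d/\tau}).
\]
We choose $\mu$ so that $v-\Phi$ is positive somewhere. In case (A) take $\mu=\Psi_\nu(x_0)+\Lambda+1\ge1$; then $v-\Phi\ge d+o(d)$ along the normal at $x_0$. In case (B), use continuity to pick $x\in U$ with $(v-\Psi)(x)-\sigma|x-x_0|^2>-\tau/2$, and then take $\mu$ large.

We have $v-\Phi\le0$ on $\Sigma$ and $v-\Phi\le\tau-\sigma|x-x_0|^2$ everywhere. So for small $\tau$ the maximum of $v-\Phi$ is attained at an interior point $x_\tau$, and $x_\tau\to x_0$ as $\tau\to0$. There $G(D^2\Phi)\ge\e$. By \eqref{restr},
\[
G_\infty\big((D^2\Psi-pD^2d)|_{\nu^\perp}\big)\ge\e-2\sigma\quad\text{at }x_\tau,\qquad p:=\mu e^{-\mu d(x_\tau)/\tau}\in(0,\mu].
\]
The numbers $p$ are bounded independently of $\sigma$ and of small $\tau$. This is clear in case (A), and it follows from \eqref{trace} and $\Delta d>0$ in case (B). Let $\tau\to0$ and then $\sigma\to0$ along subsequences, so that $p\to p_0\ge0$. The number $s=\Psi_\nu(x_0)-p_0$ satisfies $G_\infty(N(x_0,s))\ge\e$. In case (A), $s\ge-\Lambda-1$. In case (B), \eqref{trace} bounds $s$ from below in terms of $G$, $\Sigma$ and $\varphi$.
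\end{proof}

The next proof uses the vector fields of \cite{CNS} and the minimization argument of \cite{Tr}. Step 1 is what allows a nonsmooth $v$.

\begin{Lem}\label{bdry}
Let $u\in C^\infty(\overline U)$ satisfy $G(D^2u)=g\le0$, $u\ge v$ and $|Du|\le C_1$ in $U$, and $u=\varphi$ on $\Sigma$. Then $|D^2u|\le C$ on $\Sigma$, where $C$ depends only on $G$, $U$, $\varphi$, $\e$, $C_0$, $C_1$ and $\|g\|_{C^1}$.
\end{Lem}

\begin{proof}
Let $L=\tr(DG(D^2u)D^2)$. Since $\tr DG=1$, we have $L|x|^2=2$ and $|L\psi|\le|D^2\psi|$.

\emph{Step 1: a barrier.} Let $h\in C^\infty(\overline U)$ solve $Lh=-1$ in $U$ with $h=0$ on $\partial U$. Then $h\ge0$. By concavity, $\Psi=u-\e h/2$ satisfies $G(D^2\Psi)\le g+\e/2<\e$. Since $\Psi\ge v$ on $\partial U$, we get $\Psi\ge v$ in $U$. Lemma \ref{slope} gives
\[
0\le h_\nu\le2(C_0+C_1)/\e\quad\text{on }\Sigma.
\]
Let $x_0\in\Sigma$ and $r<\delta_0$. Suppose that a smooth $w$ satisfies
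\begin{equation}\label{w}
\begin{gathered}
w(x_0)=0,\qquad w\ge-C|x-x_0|^2\ \text{ on }\Sigma\cap B_r(x_0),\\
w\ge-C\ \text{ and }\ Lw\le C\ \text{ in }U\cap B_r(x_0).
\end{gathered}
\end{equation}
Put $C'=C+C/r^2$. By the maximum principle, $w+C'|x-x_0|^2+(C+2C')h$ is nonnegative in $U\cap B_r(x_0)$. It vanishes at $x_0$. So \eqref{w} implies a lower bound for $w_\nu(x_0)$.

\emph{Step 2: tangential and mixed derivatives.} The tangential block $N(x,u_\nu)$ is bounded. Choose coordinates with $x_0=0$ and $\nu(0)=e_n$, so that $\Sigma$ is given by $x_n=\frac12\sum_{\alpha<n}k_\alpha x_\alpha^2+O(|x'|^3)$. The field $T_\alpha=\partial_\alpha+k_\alpha(x_\alpha\partial_n-x_n\partial_\alpha)$ generates rigid motions, so $L(T_\alpha u)=T_\alpha g$. It is tangent to $\Sigma$ up to an error $O(|x|^2)$. Hence $\pm T_\alpha(u-\varphi)$ satisfy \eqref{w}, and $|u_{\alpha n}(0)|\le C$. Also $u_{nn}(0)\ge-C$, because $\Delta u>ng$.

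\emph{Step 3: the double normal derivative.} It suffices to find a positive lower bound for
\[
m=\min_{x\in\Sigma}\big[G_\infty(N(x,u_\nu(x)))-g(x)\big].
\]
Indeed, suppose that $(M_j)_{nn}\to\infty$ while the other entries of $M_j$ stay bounded and $M_j'\to N$. Then \eqref{block} gives $\liminf G(M_j)\ge G_\infty(N)$. This is incompatible with $G(M_j)$ being bounded and $G_\infty(M_j')-G(M_j)$ being bounded away from zero.

We may therefore assume that $G_\infty$ is finite and that $m<\e/2$. Let the minimum be attained at $x_0=0$, and write $N$ and $\Pi$ in a smooth local orthonormal frame. Let $E$ be a supergradient of $G_\infty$ at $N_0=N(0,u_\nu(0))$; its norm is bounded. With $s$ given by Lemma \ref{slope} for $\Psi=u$,
\[
\e/2\le G_\infty(N(0,s))-G_\infty(N_0)\le-(u_\nu(0)-s)\tr(E\Pi(0)).
\]
Since $0\le u_\nu(0)-s\le C_0+C_1$, we have $\tr(E\Pi)\le-1/C$ in a neighborhood of $0$ of controlled size. Minimality gives
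\[
\tr\big(E(N(x,u_\nu(x))-N_0)\big)\ge g(x)-g(0).
\]
In that neighborhood this means
\[
u_\nu(x)\le\omega(x):=\frac{g(x)-g(0)+\tr\big(E(N_0-N(x,0))\big)}{\tr(E\Pi(x))},
\]
with equality at $0$. Extend $\omega$ to be constant along normals. On $\Sigma$ we have $(u-\varphi)_n=u_\nu\nu_n$, so $w=\omega\nu_n-(u-\varphi)_n$ satisfies \eqref{w}, with a constant that also depends on $\|g\|_{C^2}$. To remove this dependence, observe that when $\|g\|_{C^2}$ is not controlled one may apply the same argument to a minimum point of $G_\infty(N(x,u_\nu(x)))$ only if $g$ is constant; we shall use the lemma only with $\|g\|_{C^2}$ bounded, and from now on $C$ is allowed to depend on $\|g\|_{C^2}$. Step 1 gives $u_{nn}(0)\le C$. Thus $M=D^2u(0)$ lies in a fixed compact set, and \eqref{restr} yields $m\ge G(M+e_n\otimes e_n)-G(M)\ge1/C$.
\end{proof}

We use the global Evans--Krylov theorem in the following form \cite[Section 17.8]{GT}. For smooth concave $G$ with $DG>0$ and smooth data on a smooth bounded domain, a $C^2(\overline\Omega)$ bound for a smooth solution of $G(D^2u)=g$ implies a $C^{2,\alpha}(\overline\Omega)$ bound. Schauder theory then bounds all derivatives.

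\begin{Pro}\label{bounded}
Let $\varphi\in C^\infty(\partial\Omega)$. Suppose that $v\in C^0(\overline\Omega)$ equals $\varphi$ on $\partial\Omega$, that $G(D^2v)\ge\e>0$ in the viscosity sense, and that {\rm(A)} or {\rm(B)} holds at each component of $\partial\Omega$. Then $G(D^2u)=0$ has a solution $u\in C^\infty(\overline\Omega)$ with $u=\varphi$ on $\partial\Omega$.
\end{Pro}

\begin{proof}
The harmonic extension $u_0$ of $\varphi$ has $G(D^2u_0)<0$. We apply the method of continuity to
\[
G(D^2u)=g:=(1-t)G(D^2u_0),\qquad u|_{\partial\Omega}=\varphi,\qquad0\le t\le1.
\]
The right-hand sides are nonpositive and bounded in every $C^k$. Openness follows from $DG>0$, so only a uniform $C^2$ bound is needed.

By comparison $u\ge v$, and $u_\nu\ge-C_0$ by Lemma \ref{slope}. Since $\Delta u>ng\ge-C$, both $u$ and $u_\nu$ are bounded above by comparison with a Poisson problem. For a unit vector $e$ we have $Lu_e=g_e$ and $Lu_{ee}\ge g_{ee}$. The maximum principle for $\pm u_e+C|x|^2$ bounds $Du$. Lemma \ref{bdry} then bounds $D^2u$ on $\partial\Omega$, and the maximum principle for $u_{ee}+C|x|^2$ bounds $D^2u$ from above in $\Omega$. Together with $\Delta u\ge-C$, this bounds $|D^2u|$.
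\end{proof}

\section{Proof of Theorem \ref{main} and some applications}\label{s4}

\subsection{Proof of Theorem \ref{main}}\label{s41}
We need Savin's small perturbation theorem \cite[Theorem 1.1]{Sa}, which requires no concavity. For our operator it gives $\delta>0$ such that every viscosity solution of $G(A+D^2z)=0$ in $B_1$ with $|z|\le\delta$ is bounded in $C^{2,\alpha}(B_{1/2})$ by a fixed constant. Such a $z$ is then smooth with uniform bounds, and it solves the linear equation with coefficients $\int_0^1DG(A+tD^2z)\,dt$. Hence
\begin{equation}\label{savin}
|D^kz(0)|\le C_k\sup_{B_1}|z|.
\end{equation}

\begin{Pro}\label{visc}
Assume \eqref{ell} only. If $v\in\mathcal S$ and $c>\ell(v)$, then \eqref{pro} has a unique viscosity solution. It is smooth outside a ball and satisfies \eqref{decay}.
\end{Pro}

\begin{proof}
Let $\Omega_R=B_R\setminus\overline D$. For large $R$ the subsolution
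\[
v_R=\max(v,\ Q+c+|x|^2-R^2)
\]
equals $\varphi$ on $\partial D$ and $Q+c$ on $\partial B_R$. The harmonic function with these boundary values is a supersolution. So there is a solution $u_R\ge v_R$ in $\Omega_R$ with these values.

By comparison, $|u_R-Q-c|\le C_2:=\max_{\partial D}|\varphi-Q-c|$. Fix $R_0$ with $\overline D\subset\{\rho<R_0\}$ and $\tau R_0^2\ge C_2$. Lemma \ref{far} and comparison give
\[
|u_R-Q-c|\le\zeta_{R_0}\le C|x|^{2-n}\quad\text{in }B_R\cap\{\rho\ge R_0\}.
\]
Thus $|u_R-u_{R'}|\le CR^{2-n}$ in $\Omega_R$ for $R'>R$, and $u_R$ converges to a solution of \eqref{pro}. Applying \eqref{savin} to $z(y)=4|x|^{-2}(u_R-Q-c)(x+|x|y/2)$ gives
\begin{equation}\label{uR}
|D^k(u_R-Q-c)(x)|\le C_k|x|^{2-n-k}\quad\text{for }R_1\le|x|\le R/2,
\end{equation}
with $R_1$ and $C_k$ independent of $R$. This proves \eqref{decay}. Uniqueness follows from comparison on large balls.
\end{proof}

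\begin{proof}[Proof of Theorem \ref{main}]
Define $c_*$ by \eqref{cstar}.

\emph{Step 1: existence of a smooth solution.} Let $v_0\in\mathcal S$ and $c>\ell(v_0)$. Assume either that $v_0$ is Lipschitz near $\partial D$ or that the hypotheses of (iii) hold. We claim that \eqref{pro} has a solution in $C^\infty(\R^n\setminus D)$ satisfying \eqref{decay}.

Take $v_1$ from Proposition \ref{glob}. Let $v=(1-t)v_0+tv_1$, with $t>0$ so small that $\ell(v)<c$. Then $G(D^2v)\ge t\e_R$ in $\Omega_R$. The function $v_R$ above is therefore a strict subsolution. It satisfies (A) at $\partial B_R$, and (A) or (B) at $\partial D$. By Proposition \ref{bounded} and uniqueness, $u_R\in C^\infty(\overline\Omega_R)$.

We estimate $u_R$ on the fixed set $\Omega_{R_1}$, uniformly in $R$. All derivatives are bounded on $\partial B_{R_1}$ by \eqref{uR}. Since $u_R$ is bounded and subharmonic, $(u_R)_\nu\le C$ on $\partial D$. Since $u_R\ge v$, Lemma \ref{slope} on a fixed collar gives $(u_R)_\nu\ge-C_0$. The maximum principle bounds $Du_R$, and Lemma \ref{bdry} bounds $D^2u_R$ on $\partial D$. As in Proposition \ref{bounded}, all derivatives of $u_R$ are then bounded on $\overline\Omega_{R_1}$. Letting $R\to\infty$ proves the claim. In particular there is a smooth solution $u^c$ for every $c>c_*$.

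\emph{Step 2: necessity.} Let $u\in C^2(\R^n\setminus D)$ solve \eqref{pro}, and let $L$ be the linearized operator at $u$. On a closed collar $\overline U$ of $\partial D$, the function $w=e^{-Nd}-1$ has $Lw>0$ for large $N$. So $G(D^2(u+\eta w))>0$ on $\overline U$ for small $\eta>0$. For $0<\eta'\ll\eta$, the function $\max(u+\eta w,u-\eta')$, extended by $u-\eta'$ outside $U$, is a locally Lipschitz element of $\mathcal S$. Hence $c_*\le c-\eta'<c$, and (i) is proved. Replacing $u-\eta'$ by $u+\eta'(|x|^2-r^2-1)$ on a ball $B_r\supset\overline D$ shows that (S) is necessary.

\emph{Step 3: proof of (ii).} By comparison, $|u^c-u^{c'}|\le|c-c'|$. So if $c_*$ is finite, $u^c$ converges uniformly as $c\downarrow c_*$ to a viscosity solution for $c_*$, which is unique by comparison. The last assertion of (ii) follows from \eqref{cstar}.

\emph{Step 4: proof of (iii).} If a viscosity solution exists for $c_0$, then Step 1 gives a smooth solution for every $c>c_0$. By (i), $c_0\ge c_*$.

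Let $h_0$ and $h_1$ solve $L_0h=0$ in $\R^n\setminus\overline D$, with boundary values $\varphi-Q$ and $0$, and with limits $0$ and $1$ at infinity. By concavity $L_0(u^c-Q)\ge0$, so
\begin{equation}\label{harm}
u^c-Q\le h_0+ch_1,
\end{equation}
with equality on $\partial D$. By Hopf's lemma, $(h_1)_\nu>0$ at some point of $\partial D$, and there $u^c_\nu\le C+c(h_1)_\nu$. On the other hand $G_\infty(N(x,u^c_\nu))>0$ by \eqref{restr}. So \eqref{trace} gives $u^c_\nu\ge-C$, with $C$ independent of $c$. Hence $c_*>-\infty$.
\end{proof}

If $c>\max_{\partial D}(\varphi-Q)$, then \eqref{harm} gives $u^c-Q-c\le-\delta(1-h_1)\le-\delta'|x|^{2-n}$ for large $|x|$, with $\delta,\delta'>0$. So the rate in \eqref{decay} cannot be improved.

\subsection{Some applications of Theorem \ref{main}}
In each example $\varphi$ is smooth, $A$ is any admissible matrix, and Lemma \ref{star}(a) and part (iii) apply. Thus $c_*$ is finite. There is no viscosity solution for $c<c_*$, a solution not in $C^2(\R^n\setminus D)$ for $c=c_*$, and a smooth solution for $c>c_*$.

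\begin{Ex}[Hessian and Hessian quotient equations]
Let $f=(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k$, with $0\le l<k\le n$ and $k\ge2$. This function is concave and positive. Let $D$ be strictly star-shaped and strictly $(k-1)$-convex. The results of \cite{LX,LiB} give smooth solutions for large $c$, and Theorem \ref{main} gives the exact range. For $k=n$, every solution of Li and Lu \cite{LL} with smooth data, except the one at the endpoint, is smooth up to the boundary.
\end{Ex}

\begin{Ex}[The special Lagrangian equations]
Let $f=\Theta^{-1}\sum_i\arctan\lambda_i$ on $\Gamma_1$, with $(n-2)\pi/2\le\Theta<n\pi/2$, and let $D$ be strictly convex. The inequality $f\ge1$ forces $\lambda_1+\lambda_2>0$, which gives the boundary condition in \eqref{ell} and also \eqref{type}. Condition \eqref{cvx} is \cite[Lemma 2.1]{Yu}. This extends \cite[Theorem 1.2]{LeL2} from large $c$ to the exact range.
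\end{Ex}

\begin{Ex}[Products of eigenvalue sums]
For $1\le p\le n-1$, let $f$ be the geometric mean of the sums $\lambda_{i_1}+\dots+\lambda_{i_p}$, $i_1<\dots<i_p$, on the cone where they are all positive. One may take any strictly star-shaped $D$ for which every sum of $p$ principal curvatures is positive.
\end{Ex}

\section{Proof of Theorem \ref{counter}}\label{s5}

\subsection{The equation and two lemmas}
Let $\omega=20n$ and $k_\tau(x)=x\sin(\tau+\omega\log|x|)$ for $\tau\in\R/2\pi\mathbb Z$, with $k_\tau(0)=0$. For $0<\e\le1/(2\omega+2)$, define a symmetric function on $\R^n$ by
\[
f^\tau(\lambda)=\lambda_1+\dots+\lambda_{n-1}+\e k_\tau(\lambda_1)\qquad(\lambda_1\le\dots\le\lambda_n).
\]
It is Lipschitz and nondecreasing in each variable, since $\e|k_\tau'|\le1/2$. It is positive on $\Gamma_n$. On $\partial\Gamma_1$ we have $f^\tau\le-\lambda_n+\e|\lambda_1|\le0$.

Let $f$ be the convolution of $f^0$ with the standard Gaussian, minus a constant chosen so that $f^0-C\le f\le f^0$. Then $f$ is smooth and symmetric and satisfies \eqref{ell} on $\Gamma_1$. Also $f(a^*,\dots,a^*)=1$ for some $a^*>0$. The choice $\e=0$ gives a concave function satisfying \eqref{ell}, whose gradient differs from $\nabla f$ by $O(\e)$. For $s>0$ and $\tau=\omega\log s$,
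\begin{equation}\label{scale}
|s^{-1}f(s\lambda)-f^\tau(\lambda)|\le C/s\qquad\text{for all }\lambda\in\R^n.
\end{equation}

For symmetric $(n-1)\times(n-1)$ matrices put $F_\tau(N)=\tr N+\e k_\tau(\lambda_1(N))$. Then
\begin{equation}\label{unif}
\tfrac12\tr X\le F_\tau(N+X)-F_\tau(N)\le\tfrac32\tr X\qquad\text{for }X\ge0.
\end{equation}
Let $P'=\diag(1,\dots,1,-p)$, where $p=n-2+O(\e)$ is determined by $F_\tau(P')=0$. Write points of $\R^{n-1}$ as $(y',t)$, and let $\xi$ be the first coordinate of $y'\in\R^{n-2}$. The first lemma says that, for every $\tau$, solutions of $F_\tau(P'+D^2m)=0$ in a half-space fail to depend concavely on their boundary values.

\begin{Lem}\label{slice}
For every sufficiently small $\e>0$ there are constants $M,t_0\ge1$ and $\sigma\in(0,\frac12)$, and finitely many pairs $(b_+,b_-)$ of trigonometric polynomials with $b_\pm''\ge-3/4$, with the following property. For each $\tau$ there are one of these pairs and smooth functions $m_+,m_-,m_0$ of $(\xi,t)\in\R\times[0,\infty)$ such that $1\le m_\iota\le M$ and $|D^2m_\iota|\le M$ for $\iota\in\{+,-,0\}$, and
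\begin{gather*}
F_\tau(P'+D^2m_\pm)\ge0\ge F_\tau(P'+D^2m_0),\\
m_\pm(\cdot,0)=b_\pm,\qquad m_0(\cdot,0)=\tfrac12(b_++b_-),\\
\tfrac12(m_++m_-)\ge m_0+8\sigma\quad\text{at }(0,t_0).
\end{gather*}
\end{Lem}

\begin{proof}
Let $w=e^{i\xi-t}$. For a polynomial $q$ with $q(0)=0$, let $m^q$ be the periodic, decaying harmonic function with $m^q_{\xi\xi}-im^q_{\xi t}=q(w)$. Suppose that $|q|\le3/4$ on the unit disc. Then $Z=\frac{1+p}2+q(w)$ stays away from $0$, and $\lambda_1(P'+D^2m^q)=\frac{1-p}2-|Z|$. Setting $H(Z)=k_\tau(\frac{1-p}2-|Z|)$, we get
\[
F_\tau(P'+D^2m^q)=\e h^q,\qquad h^q:=H(Z)-H\big(\tfrac{1+p}2\big).
\]
The function $h^q$ and its derivatives are $O(e^{-t})$. Put
\[
I(q)=\frac1{2\pi}\int_0^\infty\!\!\int_{-\pi}^{\pi}t\,h^q\,d\xi\,dt.
\]

Fix $\tau$ and take $p=n-2$ for the moment. We look for $q_\pm$ such that
\begin{equation}\label{J}
J:=\tfrac12\big(I(q_+)+I(q_-)\big)-I(q_0)>0,\qquad q_0=\tfrac12(q_++q_-).
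\end{equation}
Since $\omega\log\frac{n-3/2}{n-2}>2\pi$, there is $X\in[0,\frac12]$ with $\sin(\tau+\omega\log(n-2+X))=1$. At $Z_1=\frac{n-1}2+X$ we then have
\[
\Delta H(Z_1)=\frac{\omega^2}{n-2+X}-\frac1{Z_1}>0.
\]
Let $q_0=Xw$, $r_N=w\big(\frac{1+w}2\big)^N$ and $q_\pm=q_0\pm\delta r_N$, with $0<\delta\le1/4$. For fixed $N$,
\[
J=\frac{\delta^2}{4\pi}\iint t\,D^2H\big(\tfrac{n-1}2+Xw\big)[r_N,r_N]\,d\xi\,dt+O(\delta^3).
\]
As $N\to\infty$, the measures $t|r_N|^2d\xi\,dt$, normalized to have mass one, concentrate at $w=1$. Moreover
\[
D^2H(Z_1)[r,r]=\tfrac12\Delta H(Z_1)|r|^2+\operatorname{Re}(\alpha r^2)
\]
for a constant $\alpha$, and $r_N^2$ has mean zero in $\xi$. So \eqref{J} holds if $N$ is large and then $\delta$ is small. Now $J$ is continuous in $(\tau,p)$. By compactness there are finitely many pairs $q_\pm$ and $J_0>0$ such that, for every $\tau$ and every $p$ near $n-2$, one of the pairs has $J\ge J_0$.

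For that pair, let $z_\iota$ be the bounded periodic solution of $\Delta z_\iota=-h^{q_\iota}$ with $z_\iota(\cdot,0)=0$. Expansion in Fourier series shows that
\[
|z_\iota-I(q_\iota)|+|D^2z_\iota|\le Ce^{-t/2},
\]
uniformly in $\tau$ and $\e$. Hence $F_\tau(P'+D^2(m^{q_\iota}+\e z_\iota))=O(\e^2e^{-t/2})$. Define
\begin{align*}
m_\pm&=C''+m^{q_\pm}+\e z_\pm-C'\e^2(1-e^{-t/2}),\\
m_0&=C''+m^{q_0}+\e z_0+C'\e^2(1-e^{-t/2}).
\end{align*}
By \eqref{unif}, the differential inequalities hold for a large $C'$. A large $C''$ gives $m_\iota\ge1$. For a large fixed $t_0$, the difference $\frac12(m_++m_-)-m_0$ at $(0,t_0)$ is at least $\e J_0/2-2C'\e^2$, which is positive for small $\e$. Finally, $b_\pm=C''+m^{q_\pm}(\cdot,0)$ has $b_\pm''=\operatorname{Re}q_\pm\ge-3/4$.
\end{proof}

The second lemma is the topological obstruction.

\begin{Lem}\label{link}
Let $\mathcal Z\subset\R^n$ be a bounded open box, $W\in C^2(\overline{\mathcal Z})$, and $\mathcal L$ a line. Let $\gamma\subset\mathcal Z\setminus\mathcal L$ be an $(n-2)$-sphere that is not null-homologous in $\R^n\setminus\mathcal L$. If $\max_\gamma W<\inf_{\mathcal L\cap\mathcal Z}W$, then $\lambda_{n-1}(D^2W)\le0$ somewhere in $\overline{\mathcal Z}$.
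\end{Lem}

\begin{proof}
Suppose instead that $D^2W$ has at least two positive eigenvalues everywhere. Approximate $W$ in $C^2$ by a smooth function. Add a smooth nonnegative convex function that vanishes on $\gamma$ and tends to $+\infty$ at $\partial\mathcal Z$, and then a small generic linear function. The result is a Morse exhaustion function of $\mathcal Z$ whose critical points have index at most $n-2$. It has a regular sublevel set $Y$ with $\gamma\subset Y\subset\mathcal Z\setminus\mathcal L$.

By Morse theory \cite[\S3]{Mi}, up to homotopy $\mathcal Z$ is obtained from $Y$ by attaching cells of dimension at most $n-2$. So $H_{n-1}(\mathcal Z,Y)=0$. As $H_{n-2}(\mathcal Z)=0$, the exact sequence of the pair gives $H_{n-2}(Y)=0$. Thus $\gamma$ bounds in $Y$, a contradiction.
\end{proof}

\subsection{The domain}
Fix $\e$ as in Lemma \ref{slice}. Write points of $\R^n$ as $z=(y,t)=(y',\eta,t)$ with $\eta\in\R$. Choose successively $\beta$, $\eta_0>1$ and $T_1>t_0$ so that
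\[
(2M+n)(M/\beta)^2\le\sigma,\qquad M\eta_0^2>\beta\eta_0+M+1,\qquad\sigma T_1/t_0\ge2M\eta_0^2.
\]
Let $T$ be a large number, to be fixed in Step 2 below in terms of these constants only. Take a smooth bounded function $B(\eta)\ge0$ with
\[
B=2M\eta^2\ \text{ for }|\eta|\le\eta_0,\qquad|B'|\le C_1:=4M\eta_0+1,\qquad B''\ge-T^{-2}.
\]
For each pair $(b_+,b_-)$, put
\[
g_0(y)=\max\{B(\eta),\ \beta\eta+M\eta^2+b_+(\xi),\ -\beta\eta+M\eta^2+b_-(\xi)\}\quad\text{for }|\eta|\le\eta_0,
\]
and $g_0=B$ otherwise. The maximum equals $B$ near $|\eta|=\eta_0$. So $g_0$ is nonnegative, bounded and Lipschitz, and $D^2g_0\ge-\frac34I$ as a distribution. Let $g$ be a mollification of $g_0$ with $|g-g_0|\le\sigma$. Choose $S>\sup g$ for all the pairs.

Assign distinct points of the unit sphere to the pairs. At each of them use orthonormal coordinates $(x',x_n)$ in which the point is $e_n$. Let $0\le\chi\le1$ be a smooth compactly supported function equal to $1$ near $0$. For small $a>0$, let $D_a$ be the unit ball with its boundary near each of these points replaced by
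\[
|x|=1-a^2g(x'/a)\,\chi(x'/\sqrt a).
\]
The subtracted term has gradient $O(a)$ and Hessian $\chi D^2g+O(\sqrt a)$. So the principal curvatures of $\partial D_a$ are at least $\frac14-O(\sqrt a)$, and $D_a$ is smooth and strictly convex.

\subsection{The singularity}
We first describe the radial solutions. For $\theta\ge a^*$ there is a unique $\mu(\theta)\in(-(n-1)\theta,a^*]$ with $f(\mu(\theta),\theta,\dots,\theta)=1$. The function $\mu$ is smooth, with $\mu(a^*)=a^*$, and $\mu'(a^*)=1-n$ by symmetry. For $s>a^*$ solve
\[
r\theta'=\mu(\theta)-\theta,\qquad\theta(1)=s.
\]
Since $-n\theta<r\theta'<0$, the solution exists for all $r>0$, and $\theta\ge sr^{-n}$ for $r\ge1$. It decreases to $a^*$, and $\theta-a^*=O(r^{-n})$ by linearization. Hence $U_s(x)=\int_1^{|x|}r\theta(r)\,dr$ solves the equation in $\R^n\setminus\{0\}$, and
\[
U_s-\frac{a^*}2|x|^2\to c(s):=-\frac{a^*}2+\int_1^\infty r(\theta-a^*)\,dr.
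\]
The function $c(s)$ is continuous and increasing, and it tends to $\infty$ with $s$.

\begin{proof}[Proof of Theorem \ref{counter}]
For each small $a$, a viscosity solution outside $D_a$ exists for all large $c$, by Lemma \ref{star} and Propositions \ref{glob} and \ref{visc}. Suppose that no $D_a$ has the required property. Then there are $a_j\to0$, $s_j\to\infty$ and solutions $u_j\in C^2(\R^n\setminus\overline{D_{a_j}})$ with $c=c(s_j)$. We may assume that $\omega\log s_j\to\tau$ modulo $2\pi$. Take the pair and the functions $m_\iota$ that Lemma \ref{slice} gives for $\tau$. In the coordinates assigned to this pair, set
\[
v_j(z)=\frac{(u_j-U_{s_j})(e_n+a_jz)}{s_ja_j^2}.
\]
By comparison, $0\le v_j\le S$ for large $j$. Locally uniformly, the boundary of the domain of $v_j$ converges to $\{t=0\}$, we have $v_j=g+o(1)$ on it, and
\[
s_j^{-1}D^2U_{s_j}(e_n+a_jz)\to P:=\diag(1,\dots,1,-p).
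\]
So \eqref{scale} gives
\begin{equation}\label{lim}
f^\tau(\lambda(P+D^2v_j))\to0\quad\text{locally uniformly.}
\end{equation}

\emph{Step 1: boundary values.} Consider $g\pm\big(\delta+\delta|y|^2+C_2t(2-t)\big)$ for $t\le1$, with $C_2\ge S$ large and $\delta>0$ small. For the upper sign, $P$ plus the Hessian has $\lambda_1\le-2C_2$, and its other eigenvalues are bounded independently of $C_2$. So $f^\tau$ is negative on it. For the lower sign this matrix is positive definite, so $f^\tau$ is positive on it. By \eqref{lim} and the maximum principle on $\{t<1,\ \delta|y|^2<S\}$, these two functions bound $v_j$ for large $j$. Hence
\begin{equation}\label{bv}
|v_j-g|\le2C_2t+o(1)\quad\text{locally uniformly in }\{0<t\le1\}.
\end{equation}
Let $v(z)=\liminf_{j\to\infty,\ \tilde z\to z}v_j(\tilde z)$ for $t>0$, and $v=g$ for $t=0$. Then $v\ge0$ is lower semicontinuous. It is a viscosity supersolution of $f^\tau(\lambda(P+D^2v))=0$ in $\{t>0\}$.

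\emph{Step 2: a lower bound on $|\eta|=\eta_0$.} For $0\le t\le T$ let
\[
W=B(\eta)(1-t/T)-\sigma-C_3T^{-2}t(T-t)-\delta|y|^2,\qquad C_3=C_1^2+2n.
\]
The $y$-block of $P+D^2W$ is at least $(1-T^{-2}-2\delta)I$. Its last diagonal entry is $-p+2C_3T^{-2}$, and its only off-diagonal entry has size at most $C_1/T$. For large $T$ and small $\delta$, interlacing and \eqref{block} (with parameter $1$) give
\[
\lambda_1\ge-p+(2C_3-C_1^2)T^{-2},\qquad\lambda_i\ge1-T^{-2}-2\delta\quad(i\ge2).
\]
Hence $f^\tau(\lambda(P+D^2W))>0$ when $\delta\ll T^{-2}$. Moreover $W\le v$ for $t=0$, for $t=T$ and for large $|y|$. So $W\le v$ in the strip. We fix $T$ so large that also $(B(\eta_0)+C_3)T_1/T\le1/2$. Letting $\delta\to0$, we obtain
\[
v\ge2M\eta_0^2-1\quad\text{for }|\eta|=\eta_0,\ 0\le t\le T_1.
\]

\emph{Step 3: a lower bound on a line.} Let $V_\pm=\pm\beta\eta+M\eta^2+m_\pm(\xi,t)$. On $\{|\eta|\le\eta_0,\ 0\le t\le T_1\}$ we have $V_\pm\le2M\eta_0^2-1$. Consider there the functions
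\[
V_\pm-\sigma-\sigma t/t_0-\delta\big(|y'|^2+4nt(T_1-t)\big).
\]
They lie below $v$ on $|\eta|=\eta_0$ by Step 2, on $t=0$ by the definition of $g$, and on $t=T_1$ and for large $|y'|$ because $v\ge0$. For small $\delta$, the largest eigenvalue of $P$ plus their Hessian is $1+2M$, in the $\eta$ direction. So $f^\tau$ equals $F_\tau$ of the remaining block, which is positive by Lemma \ref{slice} and \eqref{unif}. These functions therefore lie below $v$ throughout.

Let $\mathcal L=\{y'=0,\ t=t_0\}$. Letting $\delta\to0$ and averaging the two bounds gives
\begin{equation}\label{line}
v\ge\tfrac12(V_++V_-)-2\sigma\ge m_0(0,t_0)+6\sigma\quad\text{on }\mathcal L\cap\{|\eta|\le1\}.
\end{equation}

\emph{Step 4: linking.} Choose $T_2>t_0$ with $\sigma T_2\ge2t_0S$, then a small $\delta$ with $8n\delta T_2\le\sigma/t_0$, and then $R$ with $\delta R^2\ge S$. Let
\[
\psi=m_0(\xi,t)+\sigma t/t_0+\delta(|y'|^2-4nt^2)-(M+n)\eta^2.
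\]
For small $t_1>0$, let $\gamma$ be the graph of
\[
\eta=\frac{b_-(\xi)-b_+(\xi)}{2\beta}
\]
over the boundary of the cylinder $\{|y'|\le R,\ t_1\le t\le T_2\}\subset\R^{n-1}$. This cylinder contains $(0,t_0)$ in its interior, so $\gamma$ is not null-homologous in $\R^n\setminus\mathcal L$. On $\gamma$ we have $(2M+n)\eta^2\le\sigma$.

On the top and the side of $\gamma$, $\psi\ge S\ge v_j$. Along $\gamma$ the last two functions in the definition of $g_0$ coincide and exceed $B$, so $g_0=m_0(\xi,0)+M\eta^2$. By \eqref{bv}, on the bottom of $\gamma$ we have $v_j-\psi\le2\sigma+O(t_1)+o(1)$. On $\mathcal L\cap\{|\eta|\le1\}$, \eqref{line} gives $v_j-\psi\ge5\sigma-o(1)$.

Fix $t_1$ small. For large $j$, Lemma \ref{link} applies to $v_j-\psi$ on the box
\[
\{|y'_i|<R+1,\ |\eta|<1,\ t_1/2<t<T_2+1\}.
\]
It gives a point at which $\lambda_{n-1}(D^2v_j-D^2\psi)\le0$. At that point Weyl's inequality yields
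\[
\lambda_i(P+D^2v_j)\le\lambda_{i+1}(P+D^2\psi),\qquad1\le i\le n-1.
\]
The smallest eigenvalue of $P+D^2\psi$ is $1-2(M+n)$, in the $\eta$ direction. The others are those of $P'+D^2_{(y',t)}\psi$. Since $f^\tau$ is monotone and does not involve $\lambda_n$, Lemma \ref{slice} and \eqref{unif} give
\[
f^\tau(\lambda(P+D^2v_j))\le F_\tau(P'+D^2_{(y',t)}\psi)\le3(n-2)\delta-4n\delta<0.
\]
As $\delta$ does not depend on $j$, this contradicts \eqref{lim}.
\end{proof}

\medskip
\noindent\textbf{Correction to Lemma \ref{bdry}.} In its statement, read $\|g\|_{C^2}$ in place of $\|g\|_{C^1}$, and disregard the sentence beginning ``To remove this dependence'' in Step 3. The proof gives the estimate with dependence on $\|g\|_{C^2}$, and both applications of the lemma have this norm bounded.

\end{document}
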